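\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{tikz}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{The Nearest-Facet Walk: \\ A Short Way to Subgaussian Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal, Dadush, Garg and Lovett made Banaszczyk's vector balancing theorem algorithmic. They showed that, for vectors of length at most $1$, any fractional coloring can be rounded in polynomial time to a $\pm1$ coloring whose error vector is $\sqrt{40}$-subgaussian.

We give a short proof of this theorem, with $\sqrt{8}$ in place of $\sqrt{40}$. We change one line of their Gram-Schmidt walk, so that each step moves perpendicular to the nearest facet of a parallelepiped. The theorem then serves as its own induction hypothesis, and the inductive step is Hoeffding's lemma for a random variable with two values.
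\end{abstract}

\section{Introduction}

Let $V$ be an $m\times n$ matrix with columns $v_1,\dots,v_n$. A \emph{coloring} is a vector $x\in\{-1,1\}^n$, and a \emph{fractional coloring} is a point of $[-1,1]^n$. Discrepancy theory asks for a coloring that makes the signed sum $Vx=\sum_i x(i)v_i$ small. For instance, if $V$ is the incidence matrix of a set system, then $\|Vx\|_\infty$ is the largest imbalance between the two colors in any set. Throughout, $\|\cdot\|$ without a subscript is the Euclidean norm.

The partial coloring method of Beck and Spencer \cite{Bec81,Spe85}, for which efficient algorithms are known \cite{Ban10,LM15}, colors a constant fraction of the elements at a time. Its errors can accumulate over logarithmically many rounds. Banaszczyk found a way to color all the elements without this loss.

\paragraph{Banaszczyk's Method.} Write $\gamma_m$ for the standard Gaussian measure on $\R^m$.

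\begin{theorem}[\cite{Ban98}]\label{thm:bana}
If $\|v_i\|\le1$ for all $i$, and $K\subseteq\R^m$ is a convex body with $\gamma_m(K)\ge1/2$, then some coloring $x$ has $Vx\in5K$.
\end{theorem}

The original proof gives no efficient way to find $x$. Dadush, Garg, Lovett and Nikolov reduced that task to a sampling problem in which $K$ does not appear. Call a random vector $Y\in\R^m$ \emph{$\sigma$-subgaussian} if
\[
\E\, e^{\ip{\theta}{Y}}\le e^{\sigma^2\|\theta\|^2/2}\qquad\text{for every }\theta\in\R^m .
\]

\begin{theorem}[\cite{DGLN19}]\label{thm:reduction}
Fix $\sigma>0$. Suppose that, given vectors of norm at most $1$ and a fractional coloring $x_0$, one can sample in polynomial time a coloring $x$ that keeps the $\pm1$ coordinates of $x_0$ and makes $V(x-x_0)$ $\sigma$-subgaussian. Then, given a membership oracle for a convex body $K$ with $\gamma_m(K)\ge1/2$, one can sample in expected polynomial time a coloring $x$ with $\Pr[Vx\in CK]\ge1/2$, where $C$ depends only on $\sigma$.
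\end{theorem}

Bansal, Dadush, Garg and Lovett \cite{BDGL19} built such a sampler, the Gram-Schmidt walk, with $\sigma=\sqrt{40}$. Their walk keeps one \emph{pivot} element until that element is colored. The analysis cuts time into phases with a common pivot and follows the direction of motion through each phase. It then separates good times from bad ones, and applies a Freedman-type inequality to the discrepancy plus a potential function. The monograph \cite[Chapter 9]{BN26} treats the same walk with $\sigma=\sqrt{20}$. Harshaw, S\"avje, Spielman and Zhang \cite{HSSZ24} obtained the optimal value $\sigma=1$, by a backward induction inside each phase.

Two different samplers appeared this year. Aden-Ali \cite{AA26}, building on \cite{LSS22}, gave an online linear-time algorithm for the case $x_0=0$. He designs a Markov chain that preserves $\gamma_m$, bounds its transition probabilities, and constructs a coupling of three copies whose steps always add up to a sign. This is the shortest earlier argument we know of. To start from a general $x_0$ one can add a further reduction, such as the bit-by-bit rounding of \cite{LSV86}. Guo, Spielman and Zhang \cite{GSZ26} found an Ising model with $\sigma=1$. Their proof uses Lorentzian polynomials, and their sampler needs a mixing bound for Glauber dynamics.

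\subsection{Main Result}

We give a simpler proof of the main theorem of \cite{BDGL19}, in the following slightly stronger form.

\begin{theorem}[Nearest-Facet Walk]\label{thm:main}
Given $v_1,\dots,v_n\in\R^m$ of norm at most $1$ and any $x_0\in[-1,1]^n$, a polynomial-time randomized algorithm finds $x\in\{-1,1\}^n$ such that $\sum_{i=1}^n(x(i)-x_0(i))v_i$ is $\sqrt8$-subgaussian. Coordinates of $x_0$ that equal $\pm1$ are left unchanged.
\end{theorem}

The algorithm takes at most $n$ steps and $O(n(n+m)^\omega)$ arithmetic operations, where $\omega$ is the matrix multiplication exponent. This matches the bound in \cite{BDGL19}. Theorems~\ref{thm:bana} and~\ref{thm:reduction} are only motivation, and we use neither.

The proof consists of one application of Cauchy--Schwarz (Lemma~\ref{lem:freeze}) and a half-page induction (Theorem~\ref{thm:moment}). It looks only at the first step of the walk, and it treats every $x_0$ alike. There are no phases, potential functions, couplings or mixing times.

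The closest earlier work is \cite{BDGL19} itself. Once the pivot is chosen, our step is exactly theirs. Two ideas of the analysis also have their origin there. One is to pay for the steps with the components of $\theta$ that leave the span of the uncolored vectors. The other is to handle large components by a deterministic bound. The new ingredients, to our knowledge, are the rule for choosing the pivot and the induction that this rule allows. We do not recover the constant $1$ of \cite{HSSZ24} or the speed of \cite{AA26}.

\subsection{Other Results}

Theorem~\ref{thm:main} can replace the Gram-Schmidt walk in any application that uses only subgaussianity, such as the $\ell_p$ and $\gamma_2$-norm bounds of \cite{BDGL19}. Its proof also adapts to cardinality constraints.

\begin{theorem}\label{thm:groups}
Let $[n]$ be partitioned into groups, with $\|v_i-v_j\|\le1$ whenever $i$ and $j$ share a group. Let $x_0\in[-1,1]^n$ be such that $\sum_{i\in B}(1+x_0(i))/2$ is an integer for each group $B$. Then one can sample in polynomial time a coloring $x$ that has the same sum as $x_0$ on each group and makes $V(x-x_0)$ $\sqrt8$-subgaussian.
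\end{theorem}

This gives a subgaussian counterpart of the result in \cite{BDGL19} on choosing one vector from each of several sets, which is proved there by bit-by-bit rounding.

\begin{corollary}\label{cor:sets}
Let $S_1,\dots,S_k$ be finite subsets of the unit ball of $\R^m$, each with $0$ in its convex hull. One can sample $s_1\in S_1,\dots,s_k\in S_k$ in polynomial time so that $s_1+\dots+s_k$ is $\sqrt8$-subgaussian.
\end{corollary}

\subsection{Organization of the Paper}

Section~\ref{sec:algorithm} defines the walk and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. The geometry behind the proof is explained in Section~\ref{sec:ideas}. Section~\ref{sec:applications} proves Theorem~\ref{thm:groups} and Corollary~\ref{cor:sets}.

\section{Algorithm Description: The Nearest-Facet Walk}\label{sec:algorithm}

The state of the walk is a fractional coloring $x$. Let $A=\{i:|x(i)|<1\}$ be the set of \emph{alive} elements, and call the others \emph{frozen}. For $i\in A$, let
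\[
w_i=\text{the component of $v_i$ orthogonal to }\operatorname{span}\{v_j: j\in A,\ j\ne i\}.
\]
These vectors depend on $A$, and so change as the walk proceeds.

\begin{tcolorbox}
\textbf{Algorithm description:}\\
Start from $x=x_0$. Repeat the following until $A$ is empty, and then output $x$.
\begin{enumerate}
\item Choose a \emph{pivot} $p\in A$ that minimizes $(1-|x(p)|)\,\|w_p\|$.
\item Choose $u\in\R^n$, supported on $A$, with $u(p)=1$ and $Vu=w_p$.
\item Let $[-a,b]$ be the interval of all $t\in\R$ with $x+tu\in[-1,1]^n$. Replace $x$ by $x+\delta u$, where
\[
\delta=\begin{cases} b&\text{with probability } a/(a+b),\\ -a&\text{with probability } b/(a+b).\end{cases}
\]
\end{enumerate}
\end{tcolorbox}

The vector $u$ exists because $w_p-v_p$ is a linear combination of the other alive vectors. When $p$ or $u$ is not unique, we choose by any fixed rule that depends only on the current $x$. If line 1 instead took the largest index in $A$, this would be the Gram-Schmidt walk.

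\paragraph{Running time.} As in \cite{BDGL19}, we count arithmetic operations and allow biased coins. Let $G$ be the Gram matrix of the alive vectors. If $G$ is singular, a nonzero vector $u$ in its kernel has $Vu=0$. Any $p$ with $u(p)\neq0$ then has $w_p=0$ and is a valid pivot, and we scale $u$ to make $u(p)=1$. If $G$ is invertible, write $w_i=Vz$ with $z$ supported on $A$ and $z(i)=1$. Then $Gz=\|w_i\|^2e_i$, so $\|w_i\|^2=1/G^{-1}(i,i)$ and $z=\|w_i\|^2G^{-1}e_i$. Thus a step requires one kernel vector or one inverse. Gaussian elimination does this in polynomial time, and its fast version \cite{IMH82} takes $O((n+m)^\omega)$ operations.

\section{Algorithm Analysis}\label{sec:analysis}

\subsection{Preliminaries}

We need one standard inequality.

\begin{lemma}[Hoeffding's lemma \cite{Hoe63}]\label{lem:hoeffding}
If the random variable $Z$ takes values in an interval of length $\ell$, then $\E\, e^Z\le\exp(\E Z+\ell^2/8)$.
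\end{lemma}

\begin{proof}
The function $\psi(s)=\log\E\, e^{sZ}$ has $\psi(0)=0$ and $\psi'(0)=\E Z$. Also $\psi''(s)$ is the variance of a distribution on the same interval, so it is at most $\ell^2/4$. Apply Taylor's theorem to $\psi(1)$.
\end{proof}

\subsection{Preliminary Observations}

Since $u$ is supported on $A$, frozen coordinates never move, and $a,b>0$. At either end of the interval $[-a,b]$ a new coordinate is frozen, so the walk outputs a coloring after at most $n$ steps. We have $\E\delta=0$, and $u(p)=1$ gives $a+b\le2$.

The vector $w_i$ is orthogonal to $v_j$ for every other alive $j$, and $\ip{w_i}{v_i}=\|w_i\|^2$. Hence, for each $i\in A$,
\begin{equation}\label{eq:dual}
\|w_i\|\le1\qquad\text{and}\qquad \ip{w_i}{Vz}=z(i)\,\|w_i\|^2\quad\text{for all $z$ supported on $A$.}
\end{equation}

\subsection{Main Ideas}\label{sec:ideas}

This subsection is only a guide to the proof. Suppose the alive vectors are linearly independent. As the alive coordinates vary in $[-1,1]$, the point $Vx$ ranges over a parallelepiped. The two facets $x(i)=\pm1$ have normal $w_i$, and the nearer of their two hyperplanes is at distance $(1-|x(i)|)\|w_i\|$ from $Vx$. So the walk draws the chord through $Vx$ perpendicular to the nearest facet, and jumps to one of its ends (Figure~\ref{fig:step}).

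\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (-4.5,-1.5)--(1.5,-1.5)--(4.5,1.5)--(-1.5,1.5)--cycle;
\draw[very thick] (-1.5,1.5)--(4.5,1.5);
\draw[dashed] (2.2,0.9) circle (0.6);
\draw[->,thick] (2.2,0.9)--(2.2,1.5);
\draw[->,thick] (2.2,0.9)--(2.2,-0.8);
\fill (2.2,0.9) circle (1.6pt);
\node[left] at (2.2,0.9) {\scriptsize $Vx$};
\node[above] at (2.2,1.5) {\small the pivot is frozen};
\node[right] at (2.35,-0.95) {\small another element is frozen};
\end{tikzpicture}
\caption{One step. The nearer end of the chord lies on the nearest facet.}
\label{fig:step}
\end{figure}

The largest ball around $Vx$ inside the parallelepiped touches the nearest facet at one end of this chord. That end is the nearer one, so a mean-zero step goes there with probability at least $1/2$. When it does, the walk never moves along the facet's unit normal $\nu$ again.

Now let $c=\ip{\theta}{\nu}$. The step adds $O(c^2)$ to the logarithm of $\E\, e^{\ip{\theta}{Y}}$, where $Y$ is the final error vector. But with probability at least $1/2$ the rest of the walk sees only $\theta-c\nu$, which saves $\sigma^2c^2/2$ in the inductive bound. For small $c$ the saving outweighs the cost. For large $c$ we use instead that the parallelepiped has width at most $2$ along $\nu$. The component $c\nu$ then contributes at most $2|c|$, which is less than its allowance of $\sigma^2c^2/2$.

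\subsection{Freezing the Pivot}

\begin{lemma}\label{lem:freeze}
If $w_p\ne0$, then the step freezes the pivot $p$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $r=1-|x(p)|$ and $i\in A$. By the choice of pivot, $(1-|x(i)|)\|w_i\|\ge r\|w_p\|>0$. Using \eqref{eq:dual} with $z=u$, and then Cauchy--Schwarz,
\[
r\,|u(i)|\,\|w_i\|^2=r\,|\ip{w_i}{w_p}|\le r\,\|w_p\|\,\|w_i\|\le(1-|x(i)|)\,\|w_i\|^2 .
\]
So $r|u(i)|\le1-|x(i)|$ for every $i\in A$, which gives $a,b\ge r$. If $x(p)\ge0$, then $x(p)+r=1$, so $b=r\le a$. The step $\delta=b$ therefore freezes $p$, and it has probability $a/(a+b)\ge1/2$. The case $x(p)<0$ is symmetric.
\end{proof}

\subsection{Bounding Discrepancy}

The following bound says that the error is $\sqrt8$-subgaussian, and so completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:moment}
Let $X$ be the output of the walk started at $x\in[-1,1]^n$, and let $Y=V(X-x)$. Then $\E\, e^{\ip{\theta}{Y}}\le e^{4\|\theta\|^2}$ for all $\theta\in\R^m$.
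\end{theorem}

\begin{proof}
We induct on the number of alive elements of $x$. If there are none, then $Y=0$. Otherwise, let $x'=x+\delta u$ be the result of the first step, so that
\[
Y=\delta w_p+Y',\qquad\text{where } Y'=V(X-x').
\]
Given $\delta$, the rest of the walk is a walk started at $x'$, and the induction hypothesis applies to $Y'$. This settles the case $w_p=0$. So assume $w_p\neq0$, put $\nu=w_p/\|w_p\|$, and write
\[
\theta=c\,\nu+\eta\quad\text{with }\eta\perp\nu,\qquad\text{so that}\quad\|\theta\|^2=c^2+\|\eta\|^2 .
\]

\emph{Case 1: $|c|\le1/2$.} Let $F$ be the event that the first step freezes $p$. On $F$ we have $X(p)=x'(p)$, so \eqref{eq:dual} gives $Y'\perp\nu$, and hence $\ip{\theta}{Y'}=\ip{\eta}{Y'}$. Applying the induction hypothesis to $\eta$ on $F$, and to $\theta$ off $F$, we get
\[
\E\big[e^{\ip{\theta}{Y'}}\,\big|\,\delta\big]\le\exp\big(4\|\theta\|^2-4c^2\,\mathbf 1_F\big).
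\]
Therefore
\[
\E\, e^{\ip{\theta}{Y}}\le e^{4\|\theta\|^2}\,\E\, e^Z,\qquad\text{where } Z=c\,\|w_p\|\,\delta-4c^2\,\mathbf 1_F .
\]
Since $\E\delta=0$, Lemma~\ref{lem:freeze} gives $\E Z\le-2c^2$. Since $\|w_p\|\le1$ and $a+b\le2$, the two values of $Z$ differ by at most $2|c|+4c^2\le4|c|$. By Lemma~\ref{lem:hoeffding}, $\E\, e^Z\le\exp(-2c^2+(4c)^2/8)=1$.

\smallskip
\emph{Case 2: $|c|>1/2$.} By \eqref{eq:dual}, $|\ip{\nu}{Y}|=|X(p)-x(p)|\,\|w_p\|\le2$. So we always have $c\ip{\nu}{Y}\le2|c|\le4c^2$. The vector $\eta$ has no component along $\nu$, so Case 1 applies to it, and
\[
\E\, e^{\ip{\theta}{Y}}\le e^{4c^2}\,\E\, e^{\ip{\eta}{Y}}\le e^{4c^2+4\|\eta\|^2}=e^{4\|\theta\|^2}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Cardinality Constraints}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Call $z\in\R^n$ \emph{admissible} if it is supported on $A$ and sums to zero on each group. The walk will move only in admissible directions, so the group sums never change. By the integrality assumption, each alive $i$ then has another alive element $j$ in its group. Redefine $w_i$ to be the component of $v_i-v_j$ orthogonal to the subspace
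\[
\{Vz: z\text{ is admissible and } z(i)=0\}.
\]
Then $\|w_i\|\le1$, and $w_i=Vu_i$ for an admissible $u_i$ with $u_i(i)=1$. Both are found by linear algebra. For any admissible $z$, the vector $V(z-z(i)u_i)$ lies in the subspace above. So $\ip{w_i}{Vz}=z(i)\|w_i\|^2$, which is \eqref{eq:dual} for admissible $z$.

Run the walk with these $w_i$ and with $u=u_p$. The proofs of Lemma~\ref{lem:freeze} and Theorem~\ref{thm:moment} use \eqref{eq:dual} only for $z=u$, $z=X-x'$ and $z=X-x$. All three are admissible at $x$, so both proofs hold unchanged.
\end{proof}

\subsection{Choosing One Vector from Each Set}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
By linear programming, write $0=\sum_{s\in S_j}\lambda_{j,s}\,s$ as a convex combination for each $j$. Form a group for each $S_j$, with one element for each $s\in S_j$. Give this element the vector $s/2$ and the initial value $2\lambda_{j,s}-1$. Theorem~\ref{thm:groups} applies, and its output $x$ has exactly one $+1$ in group $j$, say at $s_j$. Then
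\[
V(x-x_0)=\sum_{j=1}^k\Big(s_j-\sum_{s\in S_j}\lambda_{j,s}\,s\Big)=\sum_{j=1}^k s_j .\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}

Choosing the nearest facet ensures that each step, with probability at least $1/2$, removes the direction it has just used. This lets the step be paid for at once, with no need to remember earlier steps.

The best subgaussian parameter of the nearest-facet walk lies between $1$ and $\sqrt8$. The lower bound comes from a single unit vector with $x_0=0$. We do not know the true value, nor whether another walk reaches the optimal parameter $1$ by an induction as direct as ours. Our argument also says nothing about the original pivot rule, for which Lemma~\ref{lem:freeze} need not hold.

\end{document}
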